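\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\kin}{k^{in}}
\newcommand{\kout}{k^{out}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\chr}[1]{\mathbf{1}_{#1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Submodular Stochastic Probing on Matroids\\ up to and beyond the Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{stochastic probing}, each element is active with a known probability, its state is revealed only by a probe, and an element found active must be kept. We maximize a monotone submodular function of the kept elements, subject to $\kin$ matroid constraints on the kept set and $\kout$ matroid constraints on the probed set. Let $k=\kin+\kout$. Adamczyk, Sviridenko and Ward gave a $(1-1/e)/(k+1)$-approximation, which they later improved to $1/(k+\sqrt{2k}+O(1))$. We give a $1/(k+1)$-approximation for every instance. It holds against their relaxation, whose gap we show to be at least $k$ for prime powers $k$. We then go past this gap and obtain a $(2-o(1))/k$-approximation when all constraints are inner, when all are outer, or when all probabilities equal a fixed constant. The second algorithm is a local search. It can take probes back because it knows in advance which ones it may remove, and only simulates those.
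\end{abstract}

\section{Introduction}

In many packing problems the only way to learn whether an item is usable is to try it, and a successful try is a commitment. Gupta and Nagarajan~\cite{GN} introduced stochastic probing as a common model for such problems. Adamczyk, Sviridenko and Ward~\cite{ASW} extended it to submodular objectives.

An instance has a ground set $E$ of $n$ elements. Element $e$ is \emph{active} with probability $p_e$, independently of the others. There are $\kin\ge0$ \emph{inner} and $\kout\ge1$ \emph{outer} matroids on $E$, and we put $k=\kin+\kout$. A policy maintains the set $Q$ of elements it has probed and the set $S\subseteq Q$ of active ones among them. It may probe $e\notin Q$ if $Q+e$ is independent in every outer matroid and $S+e$ is independent in every inner matroid. Its value is $\ex{f(S)}$ for the final $S$, where $f$ is monotone submodular and $f(\emptyset)=0$. The function and the matroids are given by oracles. We write $OPT$ for an optimal adaptive policy and $\ex{OPT}$ for its value.

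\subsection{Our results}

The main theorem of~\cite{ASW} is a $\frac{1-1/e}{k+1}$-approximation, and the same paper obtains $\frac1k$ for linear $f$. Its journal version~\cite{ASWj} improves the first bound to
\[
\max_{T\in(0,1]}\frac{1-e^{-T}}{Tk+1}=\frac1{k+\sqrt{2k}+O(1)},
\]
which is the best general bound that we know of. We show that submodularity adds at most $1$ to the denominator. The \emph{curvature} of $f$ is the least $c\in[0,1]$ such that $f(E)-f(E-e)\ge(1-c)f(\{e\})$ for all $e$. Linear functions have $c=0$.

\begin{thm}\label{thm:greedy}
Stochastic probing with a monotone submodular objective of curvature $c$ has a polynomial-time $\frac1{k+c}$-approximation, and in particular a $\frac1{k+1}$-approximation. The guarantee holds against the relaxation~\eqref{eq:relax} below.
\end{thm}

For $k=2$ this raises the bound from about $0.212$ to $1/3$. Against this relaxation, which is the one used in~\cite{ASW}, the denominator is optimal up to an additive $1$.

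\begin{thm}\label{thm:gap}
For every prime power $k$ and every split $k=\kin+\kout$, there is an instance on which~\eqref{eq:relax} has value at least $k\cdot\ex{OPT}>0$.
\end{thm}

To gain a constant factor we therefore compare with $OPT$ directly.

\begin{thm}\label{thm:local}
Fix $\eta>0$ and $p_0>0$. There are a constant $C$ and a polynomial-time policy of value at least
\[
\frac{\ex{OPT}}{(\frac12+\eta)K+C}
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] There are no inner matroids, and $K=\kout$.
\item[(ii)] The outer constraint is trivial, so that every set may be probed, and $K=\kin$.
\item[(iii)] All $p_e\ge p_0$, and $K=\max\{\kin,\kout\}+\kappa\min\{\kin,\kout\}$, where $\kappa=\max_e p_e/\min_e p_e$.
\end{enumerate}
In cases (i) and (ii) the probabilities are arbitrary. Neither $C$ nor the degree of the polynomial depends on $k$.
\end{thm}

Hajiaghayi and Mittal~\cite{HM} show that, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, there is no $(4+\eta)/k$-approximation for large $k$ even if $f$ is linear and all $p_e=1$. So in cases (i) and (ii), and in case (iii) with $\kappa=1$, Theorem~\ref{thm:local} is within a factor $2+o(1)$ of the best possible.

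The result one would most like is a $(4-o(1))/k$-approximation for all instances. We do not reach it. We also do not improve on Theorem~\ref{thm:greedy} when both kinds of constraints are present and the probabilities are unrestricted.

\subsection{Applications}

\paragraph*{On-line dating and kidney exchange \cite{Chen}}
Bipartite stochastic matching with patience numbers has $\kin=\kout=2$. Theorem~\ref{thm:greedy} gives a $1/5$-approximation for any monotone submodular value of the matched pairs, where~\cite{ASWj} gives about $0.133$. If groups of $k$ people are formed, one from each of $k$ populations, and patience is unlimited, then case (ii) of Theorem~\ref{thm:local} gives $(2-o(1))/k$. To our knowledge, this is the first constant-factor improvement over $1/k$ for arbitrary probabilities, even with unit weights.

\paragraph*{Stochastic submodular maximization \cite{AN}}
Case (i) is the problem of adaptively selecting unreliable items under $k$ matroid constraints. Adaptive greedy selection gives $1/(k+1)$ here~\cite{GK}. Combining the adaptivity gap of $2$~\cite{BSZ} with the algorithm of~\cite{ST} gives $(1-o(1))/k$. Theorem~\ref{thm:local} doubles both bounds asymptotically.

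\subsection{Related work}

Contention resolution schemes extend stochastic probing to other constraints and to non-monotone objectives~\cite{FSZ,Ada,AW}. For a single outer matroid and $\kin=0$, the optimal ratio is $1-1/e$~\cite{AN}, which is better than Theorem~\ref{thm:greedy}. MacRury, Nuti and Vondr\'ak~\cite{MNV} recently proved a $(1-e^{-k})/k$ prophet secretary inequality for linear objectives over $k$ matroids, using an exchange inequality for a residual linear program.

The algorithm of Theorem~\ref{thm:greedy} is a probing version of Residual Random Greedy~\cite{BFNS}. Its analysis uses the support update of~\cite{ASW}, applied between two different fractional points. The dependence on curvature is the one found by Conforti and Cornu\'ejols~\cite{CC} for deterministic greedy selection. Theorem~\ref{thm:gap} uses an affine plane, as do the lower bounds of~\cite{MMZ}.

When all $p_e=1$, Singer and Thiery~\cite{ST} obtain $(2-o(1))/k$ for monotone submodular objectives, improving on Feldman and Ward~\cite{FW}. This is the closest result to Theorem~\ref{thm:local}. For linear objectives the optimal deterministic-instance ratio is $(4\pm o(1))/k$~\cite{HM}. That algorithm beats ours when $f$ is linear and either $\kin=0$ or all $p_e$ are close to $1$.

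From~\cite{FW,ST} we take the idea of running local search in order of decreasing marginal value. Counting the optimal elements that have a single blocker goes back to~\cite{HS,LSV}. Simulated probes are a standard tool (see~\cite{Ada}), and withholding a random part of a greedy solution in order to augment it later appears in~\cite{GS}. What we add is a local search whose removals are drawn before any probe is made, together with a way to search for adaptive replacements.

\section{Preliminaries}

We write $S+e$ and $S-e$ for adding and removing an element, $\chr S$ for a characteristic vector, and $y(S)=\sum_{e\in S}y_e$. The vector $p\cdot x$ has coordinates $p_ex_e$. We delete all elements that are loops in some matroid or have $p_ef(\{e\})=0$. This does not change $\ex{OPT}$.

We often use the following fact. Suppose that membership of each $e$ in a random set $D$ is decided before the state of $e$ is seen. Then
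\begin{equation}\label{eq:wald}
\ex{|\{e\in D: e\text{ is active}\}|}=\ex{p(D)}.
\end{equation}

\subsection{Matroids and polytopes}

The polytope $\Pol(\M)$ is the convex hull of the characteristic vectors of independent sets of $\M$. It is downward closed and can be separated in polynomial time~\cite{Sch}. We view points of $\Pol(\M/C)$ as vectors in $\mathbb R^E$ that vanish on $C$. We use the following form of basis exchange (see~\cite{Sch} and \cite[Section 2.1]{ASW}).

\begin{lemma}\label{lem:exchange}
For independent sets $A,B$ there is a map $\phi_{A,B}:A\to B\cup\{\bot\}$ such that every element of $B$ has at most one preimage, $\phi_{A,B}(e)=e$ for $e\in A\cap B$, and $B-\phi_{A,B}(e)+e$ is independent for all $e\in A$. Here $B-\bot=B$.
\end{lemma}

\begin{lemma}\label{lem:fractional}
Let $u,z\in\Pol(\M)$. There are vectors $d^e\ge0$, one for each $e$ with $u_e>0$, such that $z-d^e\in\Pol(\M/e)$ and $\sum_e u_ed^e\le z$.
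\end{lemma}

\begin{proof}
Draw independent sets $A$ and $B$ of $\M$, independently of each other, with $\ex{\chr A}=u$ and $\ex{\chr B}=z$. Put $d^e=\ex{\chr{\phi_{A,B}(e)}\mid e\in A}$, where $\chr\bot=0$. Then
\[
z-d^e=\ex{\chr{B-\phi_{A,B}(e)}\mid e\in A},
\]
and the set $B-\phi_{A,B}(e)$ avoids $e$ and is independent in $\M/e$. Moreover,
\[
\sum_eu_ed^e=\ex{\sum_{e\in A}\chr{\phi_{A,B}(e)}}\le\ex{\chr B}=z.\qedhere
\]
\end{proof}

\subsection{Submodular functions and the relaxation}

Let $f_S(e)=f(S+e)-f(S)$. Let $f^+(y)$ be the maximum of $\ex{f(R)}$ over random sets $R$ with $\pr{e\in R}\le y_e$ for all $e$. Given the current sets $Q$ and $S$, let $\Pol(Q,S)$ consist of the vectors $x$ with
\[
x\in\Pol(\M/Q)\ \text{ for all outer }\M,\qquad p\cdot x\in\Pol(\M/S)\ \text{ for all inner }\M .
\]
Since $\kout\ge1$, these vectors vanish on $Q$. The relaxation of~\cite{ASW} is
\begin{equation}\label{eq:relax}
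\max\{f^+(p\cdot x): x\in\Pol(\emptyset,\emptyset)\}.
\end{equation}
Its value is at least $\ex{OPT}$. Indeed, if $x_e=\pr{OPT\text{ probes }e}$, then $x$ and $p\cdot x$ are the marginals of the sets probed and kept by $OPT$.

\section{Submodular stochastic probing}

Our first algorithm does not round a fixed fractional solution. At each step it sets $w_e=p_ef_S(e)$ and computes a maximizer $x$ of $\langle w,x\rangle$ over $\Pol(Q,S)$. If the maximum is $0$, it stops. Otherwise it probes $e$ with probability $x_e/\Sigma$, where $\Sigma=x(E)$. The probe is legal because $x_e>0$ and $p_ex_e>0$. The algorithm stops after $\tau\le n$ steps. A superscript $t$ denotes a value after $t$ steps.

For the analysis, let $z^0$ be an optimal solution of~\eqref{eq:relax}. We shrink it so that it stays feasible as the algorithm runs.

\begin{lemma}\label{lem:drop}
There are random vectors $z^0\ge z^1\ge\dots\ge z^\tau$ with $z^t\in\Pol(Q^t,S^t)$ such that, conditioned on the first $t$ steps and on $t<\tau$,
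\[
\ex{\langle w^t,z^t-z^{t+1}\rangle}\le k\cdot\ex{f(S^{t+1})-f(S^t)}.
\]
\end{lemma}

\begin{proof}
We drop the superscript $t$. For each outer matroid $\M_j$, apply Lemma~\ref{lem:fractional} in $\M_j/Q$ to $x$ and $z$, and call the resulting vectors $d^{j,e}$. For each inner matroid $\M_j$, apply it in $\M_j/S$ to $p\cdot x$ and $p\cdot z$, and write the resulting vectors as $p\cdot d^{j,e}$. Thus
\[
\sum_ex_ed^{j,e}\le z\quad(\M_j\text{ outer}),\qquad \sum_ep_ex_ed^{j,e}\le z\quad(\M_j\text{ inner}).
\]
Suppose that $e$ is probed. Subtract $d^{j,e}$ from $z$ for all outer $j$, and also for all inner $j$ if $e$ is active. Replace negative coordinates by $0$, and call the result $z'$. For each matroid in which $e$ is now contracted we have $z'\le z-d^{j,e}$, and in any case $z'\le z$. So $z'$ lies in the new polytope.

Element $e$ is probed with probability $x_e/\Sigma$, and is probed and active with probability $p_ex_e/\Sigma$. Hence $\ex{z-z'}\le kz/\Sigma$. Since $z$ is feasible and $x$ is optimal,
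\[
\ex{\langle w,z-z'\rangle}\le\frac k\Sigma\langle w,z\rangle\le\frac k\Sigma\langle w,x\rangle .
\]
The expected increase of $f(S)$ in this step is exactly $\langle w,x\rangle/\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Write $f=g+\ell$ with $\ell(R)=(1-c)\sum_{e\in R}f(\{e\})$. The function $g$ is monotone submodular. Also $g(R)\le cf(R)$, because $f$ is subadditive. Put
\[
\bar w_e=p_e\bigl(g_{S^\tau}(e)+\ell(\{e\})\bigr).
\]
By submodularity, $w^t_e\ge\bar w_e$ for all $t\le\tau$ and $e\notin Q^t$. The vector $z^t$ vanishes on $Q^t$, and $\langle w^\tau,z^\tau\rangle=0$ by the stopping rule. Therefore
\[
\langle\bar w,z^0\rangle\le\sum_{t<\tau}\langle w^t,z^t-z^{t+1}\rangle .
\]
Lemma~\ref{lem:drop} now gives $\ex{\langle\bar w,z^0\rangle}\le k\,\ex{f(S^\tau)}$.

Every set $R$ satisfies $f(R)\le g(S^\tau)+\sum_{e\in R}(g_{S^\tau}(e)+\ell(\{e\}))$. Averaging over the distribution that attains $f^+(p\cdot z^0)$, we get
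\[
f^+(p\cdot z^0)\le cf(S^\tau)+\langle\bar w,z^0\rangle
\]
for every run of the algorithm. Taking expectations gives $f^+(p\cdot z^0)\le(k+c)\,\ex{f(S^\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $E$ be the set of the $k^2$ functions $\xi\mapsto a\xi+b$ over $\mathbb F_k$, and let all $p_e=1$, so that inner and outer constraints play the same role. For each $\xi\in\mathbb F_k$, take the partition matroid in which a set is independent if its functions have distinct values at $\xi$. Let $f(S)$ be the number of distinct slopes $a$ in $S$. This is a coverage function.

Two functions with different slopes agree at some point, so $\ex{OPT}=1$. Every part of every matroid has $k$ elements, so the vector $x\equiv1/k$ is feasible. The set of all functions with a uniformly random intercept $b$ has marginals $x$ and value $k$. Hence $f^+(x)\ge k$.
\end{proof}

\section{Stochastic probing beyond the relaxation}

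We now prove Theorem~\ref{thm:local}. We first define a process that is allowed to remove elements it has probed. We then turn it into a legal policy, and finally compare it with $OPT$.

\subsection{States and local policies}

In case (ii) we discard the outer constraint and let $k=\kin$. In all cases we list the matroids as $\M_1,\dots,\M_k$. A probed element \emph{enters} every outer matroid, and it enters every inner matroid if it is active. So $e$ enters $\M_j$ with probability $q^j_e$, which is $1$ for outer and $p_e$ for inner $\M_j$.

We measure sets of probes by a vector $q$. Let $q=p$ in case (ii), and in case (iii) if $\kin>\kout$. Otherwise let $q\equiv1$. Let $\rho=1$ in cases (i) and (ii), and $\rho=1/p_0$ in case (iii). Define
\[
\alpha_j=\max_e q_e/q_e^j,\qquad\beta_j=\max_e q^j_e/q_e .
\]
The product $\alpha_j\beta_j$ is $1$ if $q^j=q$, and $\kappa$ otherwise. Hence in all three cases
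\begin{equation}\label{eq:constants}
\sum_j\alpha_j\beta_j=K\ge k,\qquad\alpha_j\le\rho,\qquad\pr{e\text{ enters some matroid}}\le\rho q_e ,
\end{equation}
where the probability refers to a probe of $e$.

A \emph{state} consists of three sets. The set $Q$ contains all elements probed so far, and $A\subseteq Q$ contains the active ones. The set $X\subseteq Q$ contains the elements that entered some matroid and have not been removed. Removal changes only $X$. Put $X_j=X$ for outer and $X_j=X\cap A$ for inner $\M_j$. Each $X_j$ will always be independent in $\M_j$.

The \emph{score} of $e$ is
\[
\sigma_A(e)=p_ef_A(e)/q_e,
\]
which can only decrease as $A$ grows. For a threshold $\gamma>0$, call $e$ \emph{admissible} if $e\notin Q$, $\sigma_A(e)\ge\gamma$, and $X_j+e$ is independent in $\M_j$ for all $j$. A state is \emph{saturated} if no element is admissible.

A \emph{local policy at} $s\in X$ removes $s$ and then makes an adaptive, possibly randomized, sequence of probes, each admissible when it is made. Its \emph{yield} is the number of these probes that enter some matroid. Fix an integer $r\ge2$, and set
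\[
\eps=1/r,\qquad W=r^2,\qquad t=r^3,\qquad L=10t^2+\eps k .
\]

\begin{lemma}\label{lem:local}
Given a state, a threshold and $s\in X$, we can classify $s$ as \emph{good} or \emph{bad} in time polynomial for fixed $r$, with the following guarantees. If $s$ is good, we obtain a local policy at $s$ with expected yield at least $t$. If $s$ is bad, every local policy at $s$ has $\ex{\min\{k,\text{\rm yield}\}}\le L$.
\end{lemma}

\begin{proof}
\emph{Cases (i) and (iii).} Here the yield is the number of probes. By backward induction over the $n^{O(rt)}$ possible histories, find the largest expected yield of a local policy with at most $rt$ probes. Call $s$ good if it is at least $t$. If $s$ is bad, then truncating any local policy shows that its yield reaches $rt$ with probability at most $1/r$. So $\ex{\min\{k,\text{yield}\}}\le rt+\eps k\le L$.

\emph{Case (ii).} Here the yield is the number of active probes, and the number of probes may be large. Let $m=2t$, and let $Q,A,X$ be the given state. For $T\subseteq E\setminus Q$, call $e\notin Q\cup T$ a \emph{continuation} of $T$ if $\sigma_{A\cup T}(e)\ge\gamma$ and $((X-s)\cup T)+e$ is independent in all matroids.

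We define \emph{rich} sets by downward induction on size. Every set of size $m$ is rich. For $|T|<m$, call a continuation $e$ of $T$ \emph{promising} if $T+e$ is rich. Call $T$ rich if the probabilities of its promising continuations sum to at least $2m$. All of this can be computed by enumerating $n^{O(m)}$ sets. We call $s$ good if $\emptyset$ is rich.

Suppose that $s$ is good. Consider the following local policy, in which $T$ is the set of active elements it has found. While $|T|<m$ and $T$ has an unprobed promising continuation, probe one. The set $T$ stays rich. So if the policy stops with $|T|<m$, the probabilities of its probes sum to at least $2m$. By~\eqref{eq:wald}, the expectation of this sum is $\ex{|T|}\le m$. Hence $|T|=m$ with probability at least $1/2$, and the expected yield is at least $t$.

Suppose that $s$ is bad, and follow any local policy. We maintain a set $T$ that is not rich and consists of some of the active elements found, starting from $T=\emptyset$. Every probe $e$ of the policy is a continuation of the current $T$, by submodularity and because subsets of independent sets are independent. If $e$ is promising for $T$, we \emph{charge} it to $T$. If it is not promising and is active, we add it to $T$, which is then still not rich.

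Thus $|T|<m$ throughout, and $T$ takes at most $m$ values. The probes charged to any one value have total probability less than $2m$. Every active probe is either charged or added to $T$. By~\eqref{eq:wald}, the expected yield is at most $2m^2+m\le10t^2$.
\end{proof}

\subsection{The process and its implementation}

Let $\gamma_0=\max_e\sigma_\emptyset(e)$ and $\gamma_i=\gamma_0/(1+\eps)^i$. Let $I$ be the first index with $n\gamma_I\le\eps\max_ep_ef(\{e\})$. Then $n\gamma_I\le\eps\,\ex{OPT}$, and $I$ is polynomial in the input length.

The process starts from the empty state and runs phases $i=1,\dots,I$. Phase $i$ uses the threshold $\gamma_i$. During it, an element is \emph{recent} if it was probed in one of the phases $i-W+1,\dots,i$. The phase repeats the following step $n$ times.
\begin{enumerate}
\item Probe admissible elements until the state is saturated.
\item Make an independent \emph{draw} $d\in E\cup\{\bot\}$, with $\pr{d=e}=1/(tn)$ for each $e\in E$.
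\item If $d$ is a recent element of $X$, remove it. If $d$ was also good in the saturated state, run the local policy from Lemma~\ref{lem:local}.
\end{enumerate}
Let $\bar A$ be the final value of $A$. It includes the active elements that were removed from $X$.

\begin{lemma}\label{lem:implement}
There is a legal polynomial-time policy of value at least $(1-\eps)\,\ex{f(\bar A)}$.
\end{lemma}

\begin{proof}
The policy makes all draws at the start and then runs the process. Suppose that the process probes $e$ in phase $i$. Call $e$ \emph{doomed} if it equals a draw that is used after this probe and no later than phase $i+W-1$. The policy knows whether this is so. If $e$ is doomed, it does not probe $e$, and gives the process the outcome of a private coin of bias $p_e$. Otherwise it really probes $e$.

The process probes each element at most once. So, given the draws, every outcome it sees is a fresh coin of the right bias. The draws and the run therefore have the same joint law as in the definition of the process.

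An element that is not doomed is never removed. Hence the real probes lie in $X_j$ for each outer $\M_j$, and the active real probes lie in $X_j$ for each inner $\M_j$. Every admissible probe is therefore legal.

Let $A_e$ be the value of $A$ just before $e$ is probed, and let $S$ be the set of elements of $\bar A$ that are not doomed. Then
\[
f(\bar A)=\sum_{e\in\bar A}f_{A_e}(e),\qquad f(S)\ge\sum_{e\in S}f_{A_e}(e),
\]
the second by submodularity. The draws used after the probe of $e$ are independent of the run up to and including its outcome. At most $Wn$ of them can doom $e$. Conditioned on that part of the run, $e$ is thus doomed with probability at most $W/t=\eps$.
\end{proof}

\subsection{Comparison with the optimal policy}

Run $OPT$ on an independent copy of the random states of the elements. Let $Q^*$ and $S^*$ be the sets it probes and keeps, and let $S^*_o$ be the set it has kept before probing $o$. The next lemma is the source of the factor $2$.

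\begin{lemma}\label{lem:count}
Fix a state that is saturated for threshold $\gamma$, and a set $Y\subseteq X$ that contains all good elements. Let
\[
O=\{o\in Q^*\setminus Q:\ \sigma_{A\cup S^*_o}(o)\ge\gamma\}.
\]
Then, with the expectation taken over the run of $OPT$,
\[
2\,\ex{q(O)}\le\sum_j\alpha_j|X_j|+\rho\bigl(k|Y|+L|X|\bigr).
\]
\end{lemma}

\begin{proof}
Let $O_j$ be the set of elements of $O$ that enter $\M_j$ in the run of $OPT$. It is independent in $\M_j$ and disjoint from $X_j$. Say that $o\in O$ is \emph{blocked in} $j$ if it is spanned in $\M_j$ by $X_j$ together with the elements of $O_j$ probed before $o$. Let $N_j$ be the set of elements blocked in $j$, and let $U_j\subseteq N_j$ consist of those blocked in no other matroid.

Every $o\in O$ is outside $Q$ and has $\sigma_A(o)\ge\gamma$. By saturation, $o\in\spn_j(X_j)$ for some $j$. In particular, every element of $O$ is blocked somewhere, and $U_j\subseteq\spn_j(X_j)$. It follows that
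\begin{equation}\label{eq:two}
2q(O)\le\sum_jq(N_j)+\sum_jq(U_j).
\end{equation}
Membership of $o$ in $N_j$ or $U_j$ is decided before $OPT$ sees the state of $o$. Since $q_o\le\alpha_jq^j_o$, fact~\eqref{eq:wald} gives
\begin{equation}\label{eq:convert}
\ex{q(N_j)}\le\alpha_j\ex{|N_j\cap O_j|},\qquad\ex{q(U_j)}\le\rho\,\ex{|U_j\cap O_j|}.
\end{equation}

The set $X_j\cup(O_j\setminus N_j)$ is a basis of $X_j\cup O_j$, so it has at least $|O_j|$ elements. Thus $|N_j\cap O_j|\le|X_j|$. It remains to bound $|U_j\cap O_j|$.

For $o\in U_j$, let $C(o)\subseteq X_j$ be the set that forms a circuit with $o$ in $\M_j$. For each $s\in X\setminus Y$, we select some of the probes of $OPT$, in order. We select $o$ if, for some $j$,
\begin{itemize}
\item $o\in U_j$ and $s\in C(o)$, and
\item no element of $U_j\cap O_j$ has been selected for $s$ before.
\end{itemize}

We claim that the selected probes form a local policy at $s$. This policy simulates $OPT$, makes the selected probes, and uses private coins for all other probes. We check by induction that each selected $o\in U_j$ is admissible. It is outside $Q$ and has not been probed before. Its score is at least $\gamma$, because the active elements selected earlier lie in $S^*_o$. Let $T_h\subseteq O_h$ be the set of earlier selected elements that entered $\M_h$.
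\begin{itemize}
\item For $h\ne j$, the element $o$ is not blocked in $h$. So it is not spanned by $X_h\cup T_h$, and can be added to the independent set $(X_h-s)\cup T_h$.
\item In $\M_j$, the set $X_j-s+o$ is independent and has the same span as $X_j$. No element of $T_j$ is in $U_j$, so none is blocked in $j$. Hence $T_j$ is independent in $\M_j/X_j$, and $(X_j-s+o)\cup T_j$ is independent.
\end{itemize}
This proves the claim.

Let $D_j$ be the set of $s\in X\setminus Y$ for which an element of $U_j\cap O_j$ is selected. The number of indices $j$ with $s\in D_j$ is at most $k$, and at most the yield of the local policy at $s$. Since $s$ is bad, Lemma~\ref{lem:local} gives $\sum_j\ex{|D_j|}\le L|X|$.

Finally, let $o\in U_j\cap O_j$ and $s\in C(o)\setminus Y$. Either $o$ or an earlier element of $U_j\cap O_j$ is selected for $s$, so $s\in D_j$. Thus the independent set $U_j\cap O_j$ is spanned in $\M_j$ by $Y\cup D_j$, and $|U_j\cap O_j|\le|Y|+|D_j|$. Substituting these bounds into~\eqref{eq:convert} and~\eqref{eq:two} proves the lemma.
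\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\mu_i$ be the expectation of $q(Q)$ at the end of phase $i$, with $\mu_i=0$ for $i\le0$. A probe of $e$ in phase $i$ increases $f(A)$ by $q_e\sigma_A(e)\ge q_e\gamma_i$ in expectation. Hence
\begin{equation}\label{eq:gain}
\Gamma:=\sum_{i=1}^I\gamma_i(\mu_i-\mu_{i-1})\le\ex{f(\bar A)}.
\end{equation}

For $o\in Q^*$ put $\bar\sigma(o)=\sigma_{\bar A\cup S^*_o}(o)$, and let
\[
h_i=\ex{q(\{o\in Q^*:\bar\sigma(o)\ge\gamma_i\})}.
\]
The run of $OPT$ is independent of $\bar A$, so
\[
\ex{\sum_{o\in Q^*}q_o\bar\sigma(o)}=\ex{f(\bar A\cup S^*)-f(\bar A)}\ge\ex{OPT}-\ex{f(\bar A)}.
\]
Since $\gamma_{i-1}-\gamma_i=\eps\gamma_i$, every $\sigma\in[0,\gamma_0]$ is at most $\gamma_I+\sum_{1\le i\le I:\,\gamma_i\le\sigma}\eps\gamma_i$. Together with $n\gamma_I\le\eps\,\ex{OPT}$, this gives
\begin{equation}\label{eq:levels}
(1-\eps)\,\ex{OPT}\le\ex{f(\bar A)}+\sum_{i=1}^I\eps\gamma_ih_i .
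\end{equation}

To bound $h_i$, consider the saturated state in any step of phase $i$. Let $Y$ consist of the elements of $X$ that are good or not recent, and let $O$ be as in Lemma~\ref{lem:count}. Since $A\subseteq\bar A$, every $o\in Q^*$ with $\bar\sigma(o)\ge\gamma_i$ lies in $O\cup Q$. So $h_i\le\ex{q(O)}+\mu_i$. By~\eqref{eq:wald} and~\eqref{eq:constants}, we have
\[
\ex{|X_j|}\le\beta_j\mu_i,\qquad\ex{|X|}\le\rho\mu_i,
\]
and the expected number of non-recent elements of $X$ is at most $\rho\mu_{i-W}$.

Let $G$ be the number of recent good elements in this state. Each of them is drawn with probability $1/(tn)$, and then gives expected yield at least $t$. So the step has expected yield at least $\ex G/n$. The expected number of elements that enter some matroid during phase $i$ is at most $\rho(\mu_i-\mu_{i-1})$. Hence one of the $n$ steps of the phase has $\ex G\le\rho(\mu_i-\mu_{i-1})$. Applying Lemma~\ref{lem:count} at that step gives
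\[
h_i\le\Bigl(\frac K2+\frac{\rho^2L}2+1\Bigr)\mu_i+\frac{\rho^2k}2\bigl(\mu_{i-W}+\mu_i-\mu_{i-1}\bigr).
\]

We now sum over the phases. We have $\sum_{i\ge a}\eps\gamma_i=(1+\eps)\gamma_a$, and $(1+\eps)^{W-1}\ge r$ by Bernoulli's inequality. Therefore
\[
\sum_{i=1}^I\eps\gamma_i\mu_i\le(1+\eps)\Gamma,\qquad
\sum_{i=1}^I\eps\gamma_i\mu_{i-W}\le\eps\Gamma,\qquad
\sum_{i=1}^I\eps\gamma_i(\mu_i-\mu_{i-1})=\eps\Gamma .
\]
Combining these with~\eqref{eq:gain} and~\eqref{eq:levels},
\[
(1-\eps)\,\ex{OPT}\le\Bigl[1+(1+\eps)\Bigl(\frac K2+\frac{\rho^2L}2+1\Bigr)+\rho^2\eps k\Bigr]\ex{f(\bar A)} .
\]
Recall that $L=10r^6+k/r$ and $k\le K$. By Lemma~\ref{lem:implement}, the ratio of $\ex{OPT}$ to the value of our policy is at most
\[
\Bigl(\frac12+O(\rho^2/r)\Bigr)K+O(\rho^2r^6).
\]
Taking $r$ to be a sufficiently large constant multiple of $\rho^2/\eta$ completes the proof.
\end{proof}

\end{document}
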